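\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\eps{\varepsilon}
\def\tO{\tilde{O}}
\newcommand{\astep}[1]{\smallskip\noindent{\bf (Algorithm Step #1):}}
\newcommand{\nstep}[1]{\smallskip\noindent{\bf (Analysis Step #1):}}

\title{Beating Factor Three for $k$-Supplier in Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $k$-Supplier problem the vertices of a graph are partitioned into suppliers and customers. The goal is to open $k$ suppliers so as to minimize the radius, the largest distance from a customer to its nearest open supplier. Hochbaum and Shmoys gave a $3$-approximation in 1986, and any smaller factor solves Set Cover exactly. We ask whether this barrier survives in unweighted graphs when a constant additive error is allowed.

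For fixed $k$ it does not. If $R^*$ is the optimal radius, we find radius $2R^*+1$ in $\tO(mn+n^{2k/3+1})$ time, while radius $2R^*$ is already as hard as Set Cover. For every integer $H\ge2$ we find radius $(3-1/H)R^*+1$ in $\tO(mn+n^{\lfloor k/(H+1)\rfloor+1})$ time.

When $k$ is part of the input, polynomial time beats $3$, but only by a slowly vanishing amount. With additive error $1$, we achieve factor $3-\Omega(1/\log^2k)$, and factor $3-\Omega(1/\log\log n)$ if $1.01k$ suppliers may be opened. No constant factor below $3$ is possible, even with $2k$ suppliers and any constant additive error, unless NP has quasi-polynomial time algorithms.
\end{abstract}

\section{Introduction}

Two of the basic problems in facility location are $k$-Center and $k$-Supplier. In $k$-Center one picks $k$ vertices of a graph so that every vertex is close to a picked one. In $k$-Supplier the vertex set is partitioned into a set $S$ of \emph{suppliers} and a set $T$ of \emph{customers}. Only suppliers may be picked, and only customers need to be served. The optimal radius is
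\[
R^*=\min_{C\subseteq S,\ |C|\le k}\ \max_{v\in T}d(v,C).
\]

The purely multiplicative approximability of both problems has long been known. There is a $2$-approximation for $k$-Center \cite{Gon85,HS86} and a $3$-approximation for $k$-Supplier \cite{HS86}. The factor $3$ is optimal by an argument of Karloff (see \cite{HS86}): in the incidence graph of a Set Cover instance the radius is $1$ if $k$ sets suffice, and at least $3$ otherwise. Thus a better factor requires an exact algorithm for Set Cover, such as exhaustive search over the $n^k$ possible solutions. Better factors are known for special metrics, for example $1+\sqrt3$ in Euclidean space \cite{NSS13}.

Karloff's instances have radius $1$, so they leave room for an \emph{$(\alpha,\beta)$-approximation}, a solution of radius at most $\alpha R^*+\beta$. Jin, Kirkpatrick, Vassilevska Williams and Wein \cite{JKVW25} asked whether a constant $\beta$ helps for $k$-Center in unweighted graphs, and showed that it does. Among other results, they gave a $(3/2,1/2)$-approximation in $n^{k-1+1/(k+1)+o(1)}$ time for $k\ge10$, and a $(2-\frac1{2k-1},1)$-approximation in $\tO(mn+n^{k/2+1})$ time. Their algorithms may open any vertex, so they do not apply to $k$-Supplier.

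For $k$-Supplier we know of such results only when $k=1$. This case is the Bichromatic Radius problem of Dalirrooyfard, Vassilevska Williams, Vyas and Wein \cite{DVVW19}, who obtained radius $2R^*+1$ in linear time and a $5/3$-approximation in $\tO(m^{3/2})$ time. This leaves open the $k$-Supplier counterparts of the questions of \cite{JKVW25}:

\begin{center}
{\em Does $k$-Supplier in unweighted graphs have a $(3-\eps,O(1))$-approximation that is much faster than exhaustive search? Can the factor $3$ be beaten in polynomial time when $k$ is part of the input?}
\end{center}

\subsection{Our Results}

The answer to the first question is yes. The answer to the second is yes by a slowly vanishing amount, and no by a constant. Table~\ref{tab} lists the results. All graphs are undirected and unweighted, with $n$ vertices and $m$ edges.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
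Radius & Suppliers & Runtime & Reference\\ \hline\hline
\multicolumn{4}{|c|}{Upper Bounds}\\ \hline
$2R^*+1$ & $k$ & $\tO(mn+n^{2k/3+1})$, fixed $k$ & Theorem~\ref{thm:two}\\ \hline
$(3-1/H)R^*+1$ & $k$ & $\tO(mn+n^{\lfloor k/(H+1)\rfloor+1})$, fixed $k$ & Theorem~\ref{thm:trade}\\ \hline
$(3-1/k)R^*+1$ & $k$ & $O(km)$ & Proposition~\ref{prop:greedy}\\ \hline
$(3-\Omega(1/\log^2k))R^*+1$ & $k$ & polynomial & Theorem~\ref{thm:poly}\\ \hline
$(3-\Omega(1/\log\log n))R^*+1$ & $(1+\eta)k$ & polynomial & Theorem~\ref{thm:poly}\\ \hline\hline
\multicolumn{4}{|c|}{Lower Bounds}\\ \hline
$2R^*$ & $k$ & as hard as exact Set Cover & Proposition~\ref{prop:sc}\\ \hline
$(3-\eps)R^*+\beta$ & $2k$ & not polynomial & Theorem~\ref{thm:hard}\\ \hline
\end{tabular}
\caption{Here $H\ge2$ is any integer and $\eta,\eps,\beta$ are any positive constants. The algorithm of Theorem~\ref{thm:poly} is randomized and the others are deterministic. The last row assumes that NP has no quasi-polynomial time algorithms.}
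\label{tab}
\end{table}

\paragraph*{Fixed $k$.}
Our first algorithm lowers the factor from $3$ to $2$ and saves a constant fraction of the exponent of exhaustive search.

\begin{theorem}\label{thm:two}
For every fixed $k\ge2$, one can find at most $k$ suppliers of radius at most $2R^*+1$ in $\tO(mn+n^{2k/3+1})$ time.
\end{theorem}

An algorithm with radius $2R^*$ would solve Set Cover exactly, even if it were only required to work for one value of $R^*$ (Proposition~\ref{prop:sc}). For larger factors the exponent keeps falling, and factor $3-\eps$ costs only $n^{O(\eps k)+O(1)}$ time.

\begin{theorem}\label{thm:trade}
For all fixed integers $k\ge1$ and $H\ge2$, one can find at most $k$ suppliers of radius at most
\[
3R^*-\lfloor (R^*-1)/H\rfloor\ \le\ (3-1/H)R^*+1
\]
in $\tO(mn+n^{\lfloor k/(H+1)\rfloor+1})$ time.
\end{theorem}

For instance, $H=2$ gives a $(5/2,1)$-approximation in $\tO(mn+n^{k/3+1})$ time.

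\paragraph*{Arbitrary $k$.}
A simple greedy algorithm has factor $3-1/k$. In polynomial time, the gain can be made inverse polylogarithmic in $k$.

\begin{theorem}\label{thm:poly}
There is a randomized algorithm that, given a graph and $k\ge2$, runs in time polynomial in $n$ and with high probability finds at most $k$ suppliers of radius at most $3R^*-\lfloor R^*/L\rfloor$, where
\[
L=O\big(\log k\cdot\min\{\log k,\ \log\log n\}\big).
\]
If $(1+\eta)k$ suppliers may be opened, for a constant $\eta>0$, then $L=O(\min\{\log k,\log\log n\})$.
\end{theorem}

This guarantee is never worse than that of Hochbaum and Shmoys, and it is strictly better once $R^*\ge L$. The parameter $L$ cannot be made constant.

\begin{theorem}\label{thm:hard}
Unless NP has quasi-polynomial time algorithms, no polynomial time algorithm always finds at most $2k$ suppliers whose radius is at most
\begin{enumerate}
\item $(3-\eps)R^*+\beta$, for any constants $\eps>0$ and $\beta$, or
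\item $3R^*-\lfloor R^*/L\rfloor$, for $L=\lceil(\log^*n)/3\rceil$.
\end{enumerate}
The same holds for randomized algorithms under the randomized form of the assumption.
\end{theorem}

So with $(1+\eta)k$ suppliers the best possible $L$ lies between $\Omega(\log^*n)$ and $O(\log\log n)$. We do not close this gap, or the wider one for exactly $k$ suppliers. We also do not show that the exponents in Theorems~\ref{thm:two} and~\ref{thm:trade} are optimal. None of our results uses the Exponential Time Hypothesis, whose refutation was recently announced \cite{ETH26}.

\paragraph*{Techniques.}
We build on the main idea of \cite{DVVW19}: since $S$ and $T$ partition the vertices, a path from a customer to a supplier consists of customers until it crosses an edge into $S$. The partition is essential. If vertices of a third, neutral kind were allowed, subdividing Karloff's instances would give a gap of $R$ versus $3R$ for every $R$.

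The classical algorithm takes a customer $v$ and opens a supplier $f$ within $R^*$ of it. Then $f$ is within $2R^*$ of the optimal center of $v$. We instead walk $y$ steps from $v$ toward $f$, stopping early if we reach the crossing edge. We are still at a customer, so some optimal center serves it, and \emph{that} center is within $2R^*-y$ of $f$. Hence $f$ can replace it with a gain of $y$.

With several centers, the difficulty is that this center need not be the one serving $v$, and it may have been replaced already. A shorter walk avoids this, but shortening the walk $k$ times leaves a gain of only $R^*/k$. Our algorithms therefore replace many centers with the same walk length. Each rests on a dichotomy: either a few suppliers finish the solution, or we find walks that lead to many different centers. The construction behind Theorem~\ref{thm:hard} defeats this strategy by assigning each walk length to its own layer of suppliers.

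\section{Preliminaries}

Let $G=(V,E)$ be connected, and let $S,T$ be a partition of $V$ into nonempty sets. We write $d(v,P)=\min_{p\in P}d(v,p)$, with $d(v,\emptyset)=\infty$, and $B(u,r)=\{w\in V:d(u,w)\le r\}$. A set $P\subseteq S$ \emph{serves} $U\subseteq T$ \emph{within} $\rho$ if $d(v,P)\le\rho$ for all $v\in U$. For $v\in T$, let $f(v)$ be a supplier nearest to $v$. For fixed $k$, the notation $\tO$ hides factors of the form $(k\log n)^{O(k)}$.

Our algorithms extend to positive integer edge weights of size at most $W$, with additive error $O(W)$ and with $n$ and $m$ replaced by $O(mW)$. Subdivide every edge into unit edges. Make a new vertex a customer if its edge has a customer endpoint, and a supplier otherwise. The optimum grows by at most $W$, and moving an opened new supplier to an endpoint of its edge costs at most $W$.

\subsection{Preliminaries for algorithms}

Except in Proposition~\ref{prop:greedy}, we first compute all distances and shortest path trees in $O(mn)$ time. Each algorithm receives a positive integer $R$ and has a target radius $\rho$, which is an increasing function of $R$. It outputs only solutions of radius at most $\rho$, and we show that it succeeds whenever $R\ge R^*$. Binary search then finds a successful value $R\le R^*$.

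In all analyses we therefore fix a set $C^*\subseteq S$ with $|C^*|\le k$ that serves $T$ within $R$. We call its members \emph{centers}. The following lemma is our version of the crossing argument of \cite{DVVW19}.

\begin{lemma}\label{lem:cross}
Let $v\in T$ and $a\in S$ with $d(v,a)\le R$, and let $f$ be the first supplier on a shortest path from $v$ to $a$. Let $y$ be an integer with $0\le y\le R-1$, and put $z=\min\{y,\,d(v,f)-1\}$. Then some center $c$ satisfies
\[
d(v,c)\le R+z,\qquad d(f,c)\le 2R-y,\qquad d(a,c)\le 2R-z .
\]
\end{lemma}

\begin{proof}
Let $x$ be the vertex of the path at distance $z$ from $v$. It comes before $f$, so it is a customer, and some center $c$ has $d(x,c)\le R$. We have $d(v,x)=z$ and $d(a,x)\le R-z$. Also $d(f,x)=\max\{d(v,f)-y,\,1\}\le R-y$. The three bounds follow from the triangle inequality.
\end{proof}

We often take $a=f(v)$, in which case $f=f(v)$. We say that $P$ \emph{captures} a center $c$ with \emph{slack} $y$ if $d(c,P)\le2R-y$.

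\begin{lemma}\label{lem:far}
Suppose that $P$ captures $c$ with slack $y$, and that $d(v,P)>3R-g$. Then $d(v,c)>R+y-g$. In particular, if $y\ge g$ then $d(v,c)>R$.
\end{lemma}

\begin{proof}
We have $d(v,c)\ge d(v,P)-d(c,P)>(3R-g)-(2R-y)$.
\end{proof}

We also use the standard guarantee of the greedy algorithm for Set Cover, which runs in time near-linear in the size of its input.

\begin{lemma}[\cite{Lov75}]\label{lem:greedy}
If a set system on $N$ elements has a fractional cover of total weight $w$, then the greedy algorithm finds a cover by at most $w(1+\ln N)$ sets. In particular, given $N$ subsets of an $n$-element set, each of size at least $u$, it finds a hitting set of size at most $(n/u)(1+\ln N)$.
\end{lemma}

\subsection{Preliminaries for lower bounds}

An instance of \emph{Asymmetric $k$-Center} consists of $N$ points and a distance function that obeys the directed triangle inequality. The goal is to choose $k$ points that minimize the largest distance from the chosen set to a point. Panigrahy and Vishwanathan \cite{PV98} gave an $O(\log^*N)$-approximation, and Chuzhoy et al.\ showed that this is optimal.

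\begin{theorem}[\cite{CGH05}]\label{thm:asym}
Approximating Asymmetric $k$-Center within a factor of $\log^*N-O(1)$ is NP-hard under deterministic quasi-polynomial time reductions.
\end{theorem}

\subsection{Organization}

Section~\ref{sec:fixed} contains the greedy algorithm and the proofs of Theorems~\ref{thm:two} and~\ref{thm:trade}. Section~\ref{sec:poly} proves Theorem~\ref{thm:poly}. The lower bounds are in Section~\ref{sec:lb}.

\section{Algorithms for Fixed $k$}\label{sec:fixed}

\subsection{A Linear Time Algorithm}

As a warm-up we analyze the farthest-first rule of \cite{Gon85}. For $k=1$ this recovers the bound $2R^*+1$ of \cite{DVVW19}. A gain of order $1/k$ also appears in the $k$-Center scheme of \cite{JKVW25}.

\begin{proposition}\label{prop:greedy}
For every $k$, one can find at most $k$ suppliers of radius at most $3R^*-\lfloor(R^*-1)/k\rfloor$ in $O(km)$ time.
\end{proposition}

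\begin{proof}
Start with $P=\emptyset$. For $i=0,\dots,k-1$, let $v_i$ be a customer farthest from $P$ and add $f(v_i)$ to $P$. Each step takes two breadth-first searches.

Let $R=R^*$, $g=\lfloor(R-1)/k\rfloor$ and $y_i=R-1-ig$, so that $y_k\ge0$. Suppose that at the end some customer $v_k$ has $d(v_k,P)>3R-g$. Then each of $v_0,\dots,v_k$ is at distance more than $3R-g$ from the suppliers opened before it. Lemma~\ref{lem:cross} gives centers $c_0,\dots,c_k$ with $d(v_i,c_i)\le R+y_i$ and $d(f(v_i),c_i)\le2R-y_i$. For $i<j$, Lemma~\ref{lem:far} gives $d(v_j,c_i)>R+y_i-g\ge R+y_j$, so $c_i\ne c_j$. This contradicts $|C^*|\le k$.
\end{proof}

\subsection{Radius $2R^*+1$}

Here we always walk all the way to the crossing edge. To reach a new center each time, we need customers that are far from the centers already captured. We do not know those centers, so we build small sets that contain a far customer for \emph{every} choice of a few suppliers.

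\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\rho=2R+1$ and $b=\lfloor2k/3\rfloor$. Since $k\ge2$, we have $1\le k-b\le k/2$. Call $W\subseteq T$ \emph{$j$-hard} if no set of at most $j$ suppliers serves $W$ within $\rho$.

\astep{1} Do the following for each integer $j$ with $k-b\le j\le k/2$. For every set $Q$ of at most $j$ suppliers compute $U(Q)=\{v\in T:d(v,Q)>\rho\}$, and let $Q_j$ minimize $|U(Q)|$. Test by exhaustive search whether at most $k-j$ suppliers serve $U(Q_j)$ within $\rho$. If so, output them together with $Q_j$ and stop. Otherwise let $W_{k-j}=U(Q_j)$, and let $W_j$ be a greedy hitting set for all the sets $U(Q)$. When $j=k/2$, keep the smaller of these two sets as $W_j$.

Afterwards, for $0\le j<k-b$, let $W_j$ be the smaller of $W_{k-b}$ and $W_b$.

\nstep{1} The step takes $\tO(n^{b+1})$ time. Suppose that it does not stop. By construction, $W_j$ is $j$-hard for every $0\le j\le b$.

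In iteration $j$, every set $U(Q)$ has size at least $|U(Q_j)|\ge1$. By Lemma~\ref{lem:greedy} the hitting set has size $\tO(n/|U(Q_j)|)$. So the sizes of the two sets built in one iteration have product $\tO(n)$, and the smaller has size $\tO(\sqrt n)$. It follows that
\[
\prod_{j=0}^b|W_j|=\tO\big(n^{(b+1)/2}\big).
\]

\astep{2} For every $(v_0,\dots,v_b)\in W_0\times\dots\times W_b$ and every set $Q$ of at most $k-b-1$ suppliers, test whether $\{f(v_0),\dots,f(v_b)\}\cup Q$ serves $T$ within $\rho$. Output a set that does.

\nstep{2} The number of tests is $\tO(n^{k-(b+1)/2})\le\tO(n^{2k/3})$, and each takes $O(kn)$ time.

To see that one test succeeds, we choose $v_j\in W_j$ and distinct centers $c_j$ inductively. Since $W_j$ is $j$-hard, some $v_j\in W_j$ is at distance more than $\rho$ from $c_0,\dots,c_{j-1}$. Lemma~\ref{lem:cross} with $a=f(v_j)$ and $y=R-1$ gives a center $c_j$ with
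\[
d(v_j,c_j)\le2R-1\qquad\text{and}\qquad d(f(v_j),c_j)\le R+1 .
\]
The first bound shows that $c_j$ is new. The second shows that $f(v_j)$ is within $\rho$ of every customer in $B(c_j,R)$. So the test succeeds with $Q=C^*\setminus\{c_0,\dots,c_b\}$.
\end{proof}

\subsection{A Time/Accuracy Trade-off}

For factors $5/2$ and above, it suffices to guess a supplier near the far customer instead of the customer itself. There are only $O(k\log n)$ suppliers to try.

\begin{proof}[Proof of Theorem~\ref{thm:trade}]
Put
\[
j=\Big\lfloor\frac{k}{H+1}\Big\rfloor,\qquad g=\Big\lfloor\frac{R-1}{H}\Big\rfloor,\qquad \rho=3R-g,\qquad y_h=R-1-hg .
\]
Then $y_h\ge g$ for $0\le h\le H-1$. The algorithm builds a sequence $P=(p_0,\dots,p_{t-1})$ of suppliers, and we write $U(P)=\{v\in T:d(v,P)>\rho\}$. Call $P$ \emph{good} if there are distinct centers $c_0,\dots,c_{t-1}$ such that
\[
d(p_i,c_i)\le 2R-y_{h(i)},\qquad\text{where } h(i)=\min\{\lfloor i/(j+1)\rfloor,\ H-1\}.
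\]

\astep{1} Start with $P$ empty. While some $v\in U(P)$ has $d(v,S)\le g$, append $f(v)$ to $P$. Fail if $|P|$ exceeds $k$.

\nstep{1} We claim that each iteration captures a new center with slack $y_0$. Lemma~\ref{lem:cross} with $a=f(v)$ and $y=y_0$ gives a center $c$ with $d(f(v),c)\le2R-y_0$ and $d(v,c)\le R+g-1$. By Lemma~\ref{lem:far}, the centers of earlier iterations are at distance more than $R+y_1$ from $v$. Since $H\ge2$ we have $y_1\ge g$, so $c$ is new.

Thus the step ends with a good sequence of length at most $k$. From now on every $v\in U(P)$ has $d(v,S)\ge g+1$.

\astep{2} Greedily find a set $X\subseteq S$ that serves $T$ within $R$, and fail if $|X|>k(1+\ln n)$. Then run the following recursive procedure on $P$.
\begin{enumerate}
\item Test by exhaustive search whether a set $Q$ of at most $\min\{j,\,k-|P|\}$ suppliers serves $U(P)$ within $\rho$. If so, output $P\cup Q$ and stop.
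\item Otherwise, if $|P|<k$, do the following for every $a\in X$ such that $B(a,R)$ meets $U(P)$. Pick any $v_a\in U(P)\cap B(a,R)$. Let $f_a$ be the first supplier on a shortest path from $v_a$ to $a$. Recurse on $P$ with $f_a$ appended.
\end{enumerate}

\nstep{2} The bound on $|X|$ holds by Lemma~\ref{lem:greedy}. The recursion has at most $(|X|+1)^k=\tO(1)$ nodes, and each takes $\tO(n^{j+1})$ time. We show that whenever the test fails at a good sequence, one of the recursive calls is on a good sequence. Since the depth is at most $k$, this proves that the algorithm outputs a solution.

Let $P$ be good, of length $t$, and suppose that the test fails. Each $c_i$ is captured with slack at least $g$. By Lemma~\ref{lem:far}, the other centers serve $U(P)$ within $R$, and there are at most $k-t$ of them. As the test fails, we conclude that $k-t>j$ and that no set of at most $j$ suppliers serves $U(P)$ within $\rho$.

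Since $k<(H+1)(j+1)$, we get $t\le k-(j+1)<H(j+1)$. So $h=\lfloor t/(j+1)\rfloor$ is at most $H-1$, and $h(t)=h$. Call $c_i$ \emph{old} if $i<h(j+1)$ and \emph{recent} otherwise. There are at most $j$ recent centers, so some $v\in U(P)$ is at distance more than $\rho$ from all of them.

Choose $a\in X$ with $d(v,a)\le R$. The procedure branches on this $a$, though possibly with $v_a\ne v$. Apply Lemma~\ref{lem:cross} to $v_a$ and $a$ with $y=y_h$. Since $y_h\ge g$ and $d(v_a,S)\ge g+1$, we have $g\le z\le y_h$. We obtain a center $c$ with
\[
d(v_a,c)\le R+y_h,\qquad d(f_a,c)\le2R-y_h,\qquad d(a,c)\le2R-g .
\]
Old centers are captured with slack at least $y_h+g$, so by Lemma~\ref{lem:far} they are at distance more than $R+y_h$ from $v_a$. Hence $c$ is not old. Also $d(v,c)\le d(v,a)+d(a,c)\le\rho$, so $c$ is not recent. Therefore appending $f_a$ gives a good sequence, with $c_t=c$.
\end{proof}

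\section{Polynomial Time Algorithms for Arbitrary $k$}\label{sec:poly}

When $k$ is large we can afford neither the exhaustive search nor the branching. We replace the search by a greedy procedure, and the branching by a random choice. The random choice will sometimes lead to a center that is already captured, and then the analysis falls back on a shorter walk. The main point is that long chains of such events are unlikely.

Throughout this section let $\Lambda=1+\ln\min\{k,\ 2+2\ln n\}$.

\begin{lemma}\label{lem:spread}
Let $0\le g\le R$, let $\kappa\ge1$, and put $p=2\Lambda/\kappa$. Suppose that a nonempty set $U\subseteq T$ can be served within $R$ by at most $\min\{\kappa,k\}$ suppliers. In polynomial time one can find either
\begin{enumerate}
\item at most $\kappa$ suppliers that serve $U$ within $3R-g$, or
\item a probability distribution $\pi$ on $\{a\in S:d(a,U)\le R\}$ such that $\pi(B(c,2R-g))\le p$ for every $c\in S$.
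\end{enumerate}
\end{lemma}

\begin{proof}
By linear programming, find nonnegative weights on $\{a\in S:d(a,U)\le R\}$ of total $w_0\le\min\{\kappa,k\}$ such that $B(v,R)$ has weight at least $1$ for every $v\in U$. If $p\ge1$, the normalized weights give the second outcome. Assume that $p<1$, and let
\[
\theta=\max\{1,\ \kappa/(2+2\ln n)\}.
\]
Note that $\ln(w_0/\theta)\le\Lambda-1$.

Start with $Q=\emptyset$, and let $w$ denote the current total weight. While $w\ge\theta$ and some $c\in S$ has weight more than $pw$ in $B(c,2R-g)$, add $c$ to $Q$ and set all weights in this ball to zero. If the loop ends with $w\ge\theta$, the normalized current weights give the second outcome.

Suppose that it ends with $w<\theta$. Every iteration multiplies $w$ by at most $e^{-p}$, and $w\ge\theta$ held before the last one. Hence
\[
|Q|\le 1+(\Lambda-1)/p\le\Lambda/p=\kappa/2 .
\]
Let $U'$ be the set of customers in $U$ at distance more than $3R-g$ from $Q$. For $v\in U'$ no weight in $B(v,R)$ was changed, so this ball still has weight at least $1$. If $\theta=1$, then $w<1$ and $U'$ is empty. Otherwise Lemma~\ref{lem:greedy} gives at most $w(1+\ln n)\le\kappa/2$ suppliers that serve $U'$ within $R$. Together with $Q$ they give the first outcome.
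\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
We give one algorithm with an integer parameter $s\ge0$ that opens at most $K=k+2s$ suppliers. Put
\[
\lambda=1+\ln\frac{K}{s+1},\qquad H=\lceil4e\Lambda\lambda\rceil,\qquad L=2H,\qquad g=\lfloor R/L\rfloor,\qquad y_h=(H-h)g .
\]
Then $y_0\le R/2$, and $y_h\ge g$ for $h\le H-1$. The target radius is $\rho=3R-g$. The first part of the theorem is the case $s=0$. The second is the case $s=\lfloor\eta k/2\rfloor$, where $\lambda=O(1)$.

\smallskip\noindent{\bf (Algorithm):} Start with $P=\emptyset$, and let $U=\{v\in T:d(v,P)>\rho\}$ at all times. Output $P$ as soon as $U$ is empty. Perform steps $t=0,1,\dots,k+s-1$ as follows.
\begin{enumerate}
\item If some $v\in U$ has $d(v,S)\le y_0$, add $f(v)$ to $P$.
\item Otherwise apply Lemma~\ref{lem:spread} to $U$ with $\kappa=K-t$, and fail if its linear program is infeasible. In the first outcome, output $P$ together with the suppliers found and stop. In the second, draw $a$ from $\pi$ and add $a$ to $P$.
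\end{enumerate}
Fail if $U$ is still nonempty after the last step.

\smallskip\noindent{\bf (Analysis):} Any output has at most $K$ suppliers and radius at most $\rho$. We show that the algorithm fails with probability at most $1/e$. Repeating it $O(\log n)$ times then proves the theorem.

\emph{Labels.} We give every step that adds a supplier to $P$ a label in $\{0,\dots,H\}$. A step with label $h<H$ is \emph{charged} to a center that no earlier step was charged to, and the added supplier captures this center with slack $y_h$. The center inherits the label. A step with label $H$ is \emph{wasted}. Let $J$ be the set of centers charged so far. For the analysis, we halt the run as soon as $s+1$ steps have been wasted.

Every center in $J$ is captured with slack at least $g$. By Lemma~\ref{lem:far}, $C^*\setminus J$ serves $U$ within $R$. At the start of step $t$ we have $|J|\ge t-s$, so $|C^*\setminus J|\le\min\{k,K-t\}$ and Lemma~\ref{lem:spread} applies. If all $k+s$ steps are completed and at most $s$ are wasted, then $J=C^*$ and $U$ is empty. Thus the algorithm can fail only if $s+1$ steps are wasted.

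We now assign the labels. In a step of the first kind, let $c\in C^*\setminus J$ be within $R$ of $v$. Then $d(f(v),c)\le R+y_0\le2R-y_0$. We give the step label $0$ and charge it to $c$.

In a step of the second kind, let $v\in U$ be within $R$ of the sampled supplier $a$. Since $d(v,S)\ge y_0+1$, Lemma~\ref{lem:cross} applied with $y=y_h$ has $z=y_h$. So for every $0\le h<H$ there is a center $c_h$ with
\[
d(v,c_h)\le R+y_h\qquad\text{and}\qquad d(a,c_h)\le2R-y_h .
\]
The label of the step is the least $h$ with $c_h\notin J$, and we charge the step to this $c_h$. If there is no such $h$, the label is $H$.

\emph{Large labels are rare.} Let $M_h(t)$ be the number of steps before step $t$ that have label at least $h$. Steps that are never performed have no label. Put $p_t=2\Lambda/(K-t)$.

Suppose that step $t$ gets a label larger than $h$, where $0\le h<H$. Then the step is of the second kind and $c_h\in J$. A center with label less than $h$ is captured with slack at least $y_h+g$, so by Lemma~\ref{lem:far} it is at distance more than $R+y_h$ from $v$. Hence $c_h$ has label at least $h$. Moreover $d(a,c_h)\le2R-g$. So $a$ lies in one of at most $M_h(t)$ balls of radius $2R-g$, all determined before $a$ was drawn. Given the past, this happens with probability at most $p_tM_h(t)$. Therefore
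\[
\mathbb E[M_{h+1}(t+1)]\le\mathbb E[M_{h+1}(t)]+p_t\,\mathbb E[M_h(t)] .
\]

Let $\sigma_t=p_0+\dots+p_{t-1}$. We claim that $\mathbb E[M_h(t)]\le K\sigma_t^h/h!$. This is clear when $h=0$ or $t=0$. The inductive step follows from the recurrence and
\[
\frac{\sigma_t^{h+1}}{(h+1)!}+p_t\frac{\sigma_t^h}{h!}\le\frac{(\sigma_t+p_t)^{h+1}}{(h+1)!}.
\]
Finally, $\sigma_{k+s}=2\Lambda\sum_{i=s+1}^{K}1/i\le2\Lambda\lambda\le H/(2e)$. Using $H!\ge(H/e)^H$, the expected number of wasted steps is at most
\[
K\Big(\frac{e\,\sigma_{k+s}}{H}\Big)^H\le K2^{-H}\le Ke^{-\lambda}=\frac{s+1}{e}.
\]
By Markov's inequality, $s+1$ steps are wasted with probability at most $1/e$.
\end{proof}

\section{Conditional Lower Bounds}\label{sec:lb}

\subsection{Radius $2R^*$}

A subdivided form of Karloff's construction shows that the radius in Theorem~\ref{thm:two} cannot be lowered, even by one, without solving Set Cover.

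\begin{proposition}\label{prop:sc}
Fix an integer $R\ge1$. A Set Cover instance can be turned in linear time into a $k$-Supplier instance with $R^*\le R$ if $k$ sets cover the universe, and $R^*\ge2R+1$ otherwise.
\end{proposition}

\begin{proof}
We may assume that every element is in some set. Create a vertex for each set, a vertex for each element, and a hub. Join each set to each of its elements by a path of length $R$, and to the hub by a path of length $2R$. The elements are the customers, and all other vertices are suppliers. A cover by $k$ sets gives radius at most $R$.

The hub is at distance at least $3R$ from every element. Any other supplier $u$ is a set $A$ or lies inside a path with a unique set $A$ as an endpoint. A path from $u$ to an element outside $A$ must first reach an element or the hub, and then another set. So it has length at least $2R+1$. Hence $k$ suppliers of radius at most $2R$ yield a cover by at most $k$ sets.
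\end{proof}

\subsection{Factors Below Three in Polynomial Time}

We first encode a layered covering problem as a $k$-Supplier instance with a gap of $R$ versus $3R$. Layered covering problems also underlie the hardness results of \cite{CGH05}. The new issue here is that every vertex of every long path must itself be served. In a directed graph, call $c$ an \emph{ancestor} of $u$ if there is a directed path, possibly of length zero, from $c$ to $u$.

\begin{lemma}\label{lem:layers}
Let $R\ge2$. Consider a directed graph with disjoint nonempty layers $A_0,\dots,A_{2R}$, each of size at most $N$, and with arcs only from $A_i$ to $A_{i-1}$. Suppose that for every $i\ge1$ there is a set $D_i\subseteq A_i$ of size at most $q$ that has an arc to every node of $A_{i-1}$.

Without knowing the sets $D_i$, one can build in $(NR)^{O(R)}$ time a connected graph whose customers include $A_0$, and whose suppliers are a hub and some nodes of $A_1\cup\dots\cup A_{2R}$, with the following properties.
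\begin{enumerate}
\item Some set of at most $2Rq+1$ suppliers has radius at most $R$.
\item If a supplier $c$ has $d(c,u)<3R$ for some $u\in A_0$, then $c$ is not the hub and is an ancestor of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Construction of the graph.} We first build a graph $G_0$ in which every vertex has a \emph{height} and every customer has an \emph{owner} in the layered graph. Each $u\in A_0$ is a customer of height $0$ that owns itself. For $0\le y<2R$, each $c\in A_{y+1}$ is a supplier of height $y+R$.

For $y=0,1,\dots,2R-1$ in order, do the following. For every customer $x$ of height $y$ and every ancestor $c\in A_{y+1}$ of the owner of $x$, add a new path of length $R$ from $x$ to $c$. We call it a \emph{leg} of $c$. Its inner vertices are customers with owner $c$ and heights $y+1,\dots,y+R-1$, in this order from $x$. Discard the suppliers that get no leg. This completes $G_0$.

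Now add the hub, and join it by a new path of length $R$ to every customer of $G_0$ of height at least $2R$. The inner vertices of these paths are customers. Each value of $y$ multiplies the number of customers by at most $NR$, so the graph has size $(NR)^{O(R)}$.

\smallskip\noindent{\bf Correctness of the construction.}

\emph{Property 1.} The owner of a customer $x$ of height $y<2R$ lies in one of $A_0,\dots,A_y$. Following arcs backwards from the owner, we find an ancestor in $D_{y+1}$, and $x$ is joined to it by a leg. All other customers are within $R$ of the hub. So the hub and the remaining members of $D_1\cup\dots\cup D_{2R}$ have radius at most $R$. Since $R\ge2$, this also shows that every customer of height less than $2R$ is adjacent to a higher customer. Hence the graph is connected.

\emph{Property 2.} We use three facts about $G_0$.
\begin{itemize}
\item[(a)] Every edge changes the height by exactly $1$.
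\item[(b)] A customer has at most one lower neighbor, namely its predecessor on the leg that created it. All neighbors of a supplier are lower than it.
\item[(c)] If an ascending path leads from a customer $w$ to a supplier $c$, then $c$ is an ancestor of the owner of $w$.
\end{itemize}
For (c), note that an ascending edge between customers keeps the owner or replaces it by an ancestor, and that the last customer on the path has owner $c$.

Fix $u\in A_0$. A shortest path from the hub to $u$ takes $R$ steps to reach a customer of height at least $2R$, and by (a) it needs at least $2R$ more. So every path that passes through the hub and ends at $u$ has length at least $3R$. A simple path from a supplier to $u$ that avoids the hub lies in $G_0$.

Call a supplier \emph{good} if it is an ancestor of $u$. Consider a simple path in $G_0$ that starts at a supplier which is not good and ends at $u$. Cut the path at its suppliers. By (b), each piece first descends and then ascends. The last piece ends at height $0$, so it only descends, and by (c) it starts at a good supplier. Hence some piece leads from a supplier $c$ that is not good to a good supplier $c'$.

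Let $w$ be the lowest vertex of this piece, and let $c'$ have height $y+R$. Suppose that $w$ has height more than $y$. By (b), the piece read backwards from $c'$ follows a leg of $c'$ down to $w$, so $w$ has owner $c'$. By (c), $c$ is then an ancestor of $c'$ and hence of $u$, a contradiction.

So $w$ has height at most $y$. Since $c$ has height at least $R$, fact (a) shows that the path takes at least $R-y$ steps from $c$ to $w$. It takes at least $R$ steps from $w$ to $c'$, and at least $R+y$ steps from $c'$ to $u$. The total is at least $3R$.
\end{proof}

Lemma~\ref{lem:layers} increases the number of centers by a factor of $O(R)$. The next lemma removes this loss. Its first step, including the halving argument, follows Panigrahy and Vishwanathan \cite{PV98}. We include the proof for completeness.

\begin{lemma}\label{lem:asym}
Let $R\ge2$. Suppose that an oracle, given a $k$-Supplier instance with $R^*\le R$, returns at most $2k$ suppliers of radius less than $3R$. Then Asymmetric $k$-Center on $N$ points can be approximated within a factor of $2R+O(\log R)$ in $(NR)^{O(R)}$ time with this oracle.
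\end{lemma}

\begin{proof}
By trying all pairwise distances, we may assume that we know the optimal radius $r$. For a set $Z$ of points, let $\Gamma(Z)\supseteq Z$ be the set of points at distance at most $r$ from $Z$, and let $\Gamma^i$ be the $i$-th iterate of $\Gamma$. Let $\Omega$ be the set of all points. Fix $D\subseteq\Omega$ with $|D|\le k$ and $\Gamma(D)=\Omega$.

\astep{1} Call a point $v$ \emph{closed} if $v\in\Gamma(w)$ implies $w\in\Gamma(v)$ for all $w$. Start with $P=\emptyset$. While there is a closed point outside $\Gamma^2(P)$, add it to $P$. Let $q=k-|P|$.

\nstep{1} When $v$ is added, choose $c\in D$ with $v\in\Gamma(c)$. Before the addition $c\notin\Gamma(P)$, and after it $c\in\Gamma(P)$. So at the end $D'=D\setminus\Gamma(P)$ has size at most $q$.

We claim that some set $F$ of size at most $q/2$ satisfies $\Omega\setminus\Gamma^4(P)\subseteq\Gamma^5(F)$. Let $c\in D\setminus\Gamma^3(P)$. This point is not closed, so there is a point $w\notin\Gamma(c)$ with $c\in\Gamma(w)$. Choose $\phi(c)\in D$ with $w\in\Gamma(\phi(c))$. Then $\phi(c)\ne c$ and $c\in\Gamma^2(\phi(c))$. Since $c\notin\Gamma^3(P)$, we also have $\phi(c)\in D'$.

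Take a maximal family of pairwise disjoint pairs $\{c,\phi(c)\}$, and let $F$ contain the point $\phi(c)$ of each chosen pair. All pairs lie in $D'$, so $|F|\le q/2$. Both points of a chosen pair are in $\Gamma^2(F)$. Every pair meets a chosen one, so $D\setminus\Gamma^3(P)\subseteq\Gamma^4(F)$. Finally, every point outside $\Gamma^4(P)$ lies in $\Gamma(c)$ for some $c\in D\setminus\Gamma^3(P)$. This proves the claim.

\astep{2} If $\Gamma^{2R+1}(P)=\Omega$, output $P$ and stop. Otherwise, for $0\le i\le2R$, let $A_i$ be a copy of $\Omega\setminus\Gamma^{2R+1-i}(P)$. Put an arc from $c\in A_i$ to $u\in A_{i-1}$ whenever $u\in\Gamma(c)$. Build the graph of Lemma~\ref{lem:layers} and call the oracle with budget $2Rq+1$. Discard the hub, and let $Q$ be the set of points whose copies were returned.

\nstep{2} If $u\in A_{i-1}$ and $u\in\Gamma(c)$ with $c\in D$, then $c\notin\Gamma^{2R+1-i}(P)$. So $c$ has a copy in $A_i$, and $c\in D'$. Thus $q\ge1$, and Lemma~\ref{lem:layers} applies with $D_i$ the set of copies of points of $D'$ in $A_i$. By its two properties,
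\[
|Q|\le2(2Rq+1)\le6Rq\qquad\text{and}\qquad\Gamma^{2R+1}(P\cup Q)=\Omega .
\]

\astep{3} Repeat the following $\lceil\log_2(12R)\rceil$ times. Delete from $Q$ the points in $\Gamma^4(P)$. Find a maximal family of disjoint pairs in $Q$ such that each pair lies in $\Gamma^5(w)$ for some point $w$, and replace each pair by its $w$. At the end, output $P\cup Q$.

\nstep{3} After the deletion, $Q\subseteq\Gamma^5(F)$. By maximality, at most $|F|\le q/2$ points stay unpaired. So a round replaces $|Q|$ by at most $(|Q|+q/2)/2$. After all rounds, $|Q|\le q/2+6Rq/(12R)=q$, and the output has at most $k$ points.

In each round, the old set $Q$ lies in $\Gamma^5(P\cup Q')$, where $Q'$ is the new set. Hence the output has radius at most $\big(2R+1+5\lceil\log_2(12R)\rceil\big)r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
For the first part, fix an integer $R\ge2$ with $R>\beta/\eps$. If $R^*\le R$, the algorithm returns radius at most $(3-\eps)R+\beta<3R$. By Lemma~\ref{lem:asym}, Asymmetric $k$-Center then has a constant-factor approximation in polynomial time.

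For the second part, let $R=\lceil(1+\log^*N)/3\rceil$. For large $N$ we have $R\ge2$, and the graphs in Lemma~\ref{lem:asym} have $n\le2^N$ vertices, so $L\le R$. If $R^*\le R$, the algorithm returns radius at most $3R-\lfloor R/L\rfloor<3R$. Lemma~\ref{lem:asym} then gives a $(2/3+o(1))\log^*N$-approximation in $N^{O(\log^*N)}$ time.

In both cases Theorem~\ref{thm:asym} yields quasi-polynomial time algorithms for NP. They are randomized if the assumed algorithm is.
\end{proof}

\end{document}
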